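\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\DeclareMathOperator{\EE}{EE}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}

\begin{document}

\title{Homomorphism counts of trees with given degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\hom(H,G)$ denote the number of homomorphisms from a graph $H$ to a graph $G$. When $H$ is a cycle, this is a spectral moment of $G$. We show that among trees $T$ whose two color classes have given degree sequences, or degree sequences majorized by given ones, one explicit tree maximizes $\hom(H,T)$ for every graph $H$. The colors are essential: if only the overall degree sequence is given, the usual greedy tree need not even have the most walks of length $11$. Our result comes from a rearrangement inequality of Brascamp--Lieb--Luttinger type, in which a tree is rearranged together with any number of functions on it. We also determine a graph that maximizes all homomorphism counts among planar bipartite graphs with color classes of given sizes.
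\end{abstract}

\maketitle

\section{Introduction}

A \emph{homomorphism} from a graph $H$ to a graph $G$ is a map $V(H)\to V(G)$ that sends edges to edges. We write $\hom(H,G)$ for the number of such maps. If $\lambda_1,\dots,\lambda_N$ are the adjacency eigenvalues of $G$ and $C_k$ is the cycle of length $k$, then
\[
\hom(C_k,G)=\sum_{i=1}^N\lambda_i^k=\M_k(G)
\]
is the $k$-th spectral moment. The moments determine the spectral radius and the Estrada index $\EE(G)=\sum_ie^{\lambda_i}$. Homomorphisms from paths count walks, those from stars give the power sums of the degrees, and by a theorem of Lov\'asz \cite{Lov} the numbers $\hom(H,G)$, taken over all $H$, determine $G$ up to isomorphism.

Among trees with a given degree sequence $D$, the greedy tree $G(D)$ is extremal for many invariants, including the spectral radius \cite{BL} and sums of monotone functions of the distances \cite{SWW}. Andriantiana and Wagner \cite{AW} proved that it maximizes every spectral moment, and a local version was obtained in \cite{CGJZ}. Andriantiana, Razanajatovo Misanantenaina and Wagner \cite{ARW} asked which invariants behave in this way, and gave a sufficient condition in terms of a recursively defined parameter of branches.

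Less is known about $\hom(H,T)$ for general $H$. Among all trees of a given order, the star has the most closed walks \cite{Cs} and the most walks \cite{BT} of each length. Csikv\'ari and Lin \cite{CL} showed that the transformation behind these results, which moves branches along a path with inner vertices of degree two, does not decrease $\hom(H,T)$ if $H$ is a tree and the path has even length. They also showed that this can fail for odd length.

We prove that a single tree is optimal for \emph{all} graphs $H$ as soon as the degrees are prescribed in each color class. For degree sequences $D$ and $B$ of the two classes, we construct a \emph{two-colored greedy tree} $G(D,B)$ such that
\begin{equation}\label{Eq:intro}
\hom(H,T)\leq\hom(H,G(D,B))
\end{equation}
for every graph $H$ and every tree $T$ with these degree sequences (Theorem~\ref{Th:hom}). Thus for every $H$ and every ordinary degree sequence, the maximum is attained by a two-colored greedy tree. The analogue of \eqref{Eq:intro} for $G(D)$ is false even when $H$ is a path (Remark~\ref{Rem:walks}). In this respect the theorem of \cite{AW}, which needs no colors, reflects a special property of cycles, and we do not reprove it here. However, $G(D)$ does maximize all homomorphism counts once a loop is added at every vertex (Corollary~\ref{Cor:plain}).

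In Section~\ref{Sec:main}, inequality \eqref{Eq:intro} is obtained from a more general statement, Theorem~\ref{Th:BLL}, which is an analogue for trees of the rearrangement inequality of Brascamp, Lieb and Luttinger \cite{BLL}. The proof is based on polarization. Pruss \cite{Pr} used this technique to prove a convolution inequality for two functions on the infinite regular tree, and Burchard and Schmuckenschl\"ager \cite{BS} and Morpurgo \cite{Mo} applied it to multiple integrals in the continuous setting. Here we polarize the tree itself, in a way that preserves its degrees, and we identify the tree at which the process ends. In Section~\ref{Sec:diff}, we extend \eqref{Eq:intro} to all trees whose degree sequences are majorized by $D$ and $B$.

Section~\ref{Sec:planar} shows, by a different argument, that the phenomenon is not confined to trees. One graph maximizes all homomorphism counts among planar bipartite graphs with color classes of given sizes, and the same holds for $k$-degenerate bipartite graphs. See \cite{Liu} for earlier results on the order of magnitude of homomorphism counts in sparse classes.

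\section{Preliminaries}

Graphs are finite and simple unless stated otherwise, and trees have at least two vertices. A \emph{two-colored tree} is a tree whose vertices are properly colored black and white. Let $D=(d_1,\dots,d_m)$ and $B=(b_1,\dots,b_n)$ be non-increasing sequences of positive integers. We write $\mathbb{T}_{D,B}$ for the set of two-colored trees whose black vertices have degrees $D$ and whose white vertices have degrees $B$. We only consider pairs for which this set is nonempty, so both sequences have sum $m+n-1$.

\begin{defn}\label{Def:greedy}
The \emph{two-colored greedy tree} $G(D,B)$ has black vertices $u_1,\dots,u_m$ and white vertices $w_1,\dots,w_n$. The \emph{parents} of $w_1,\dots,w_n$ are, in this order,
\begin{equation}\label{Eq:list}
\underbrace{u_1,\dots,u_1}_{d_1},\ \underbrace{u_2,\dots,u_2}_{d_2-1},\ \dots,\ \underbrace{u_m,\dots,u_m}_{d_m-1}.
\end{equation}
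The parents of $u_1,\dots,u_m$ are given by the analogous list, in which $w_1$ occurs $b_1$ times and $w_j$ occurs $b_j-1$ times for $j\geq2$. Two vertices are adjacent if one is the parent of the other.
\end{defn}

In words, we start from the edge $u_1w_1$, whose ends are parents of each other, and proceed breadth first. Each new vertex gets the largest degree still available in its color. For $D=B=(3,2,1,1)$, the edges are $u_1w_1$, $u_1w_2$, $u_1w_3$, $u_2w_4$, $w_1u_2$, $w_1u_3$ and $w_2u_4$. It will follow from the proof of Theorem~\ref{Th:BLL} that $G(D,B)$ always belongs to $\mathbb{T}_{D,B}$.

\begin{rem}\label{Rem:subdiv}
If $D$ is the degree sequence of a tree, then the ordinary greedy tree $G(D)$ has vertices $u_1,\dots,u_m$, and \eqref{Eq:list} lists the parents of $u_2,\dots,u_m$. If $B$ consists of $m-1$ entries equal to $2$, then $w_j$ is the parent of $u_{j+1}$ in $G(D,B)$. Hence $G(D,B)$ is obtained from $G(D)$ by subdividing every edge once.
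\end{rem}

\begin{defn}
A function $\kappa:\{0,1,2,\dots\}\to[0,\infty)$ is \emph{admissible} if $\kappa(t)\geq\kappa(t+2)$ for all $t$. A \emph{weight} on a tree $T$ is a function $V(T)\to[0,\infty)$. Given admissible functions $\kappa_{ij}$ for $1\leq i<j\leq r$ and weights $f_1,\dots,f_r$, we set
\begin{equation}\label{Eq:Z}
Z(T;f_1,\dots,f_r)=\sum_{x_1,\dots,x_r\in V(T)}\ \prod_{i=1}^rf_i(x_i)\prod_{i<j}\kappa_{ij}\big(\dist(x_i,x_j)\big).
\end{equation}
\end{defn}

\begin{rem}\label{Rem:hom}
The indicator function of $\{1\}$ is admissible, although it is not monotone. Let $H$ have vertex set $\{1,\dots,r\}$. Take this function for $\kappa_{ij}$ if $ij$ is an edge of $H$, and take $\kappa_{ij}=1$ otherwise. Then $Z(T;1,\dots,1)=\hom(H,T)$.
\end{rem}

\begin{defn}
Let $f$ be a weight on $T\in\mathbb{T}_{D,B}$. Its \emph{rearrangement} $f^*$ is the weight on $G(D,B)$ for which $f^*(u_1)\geq\dots\geq f^*(u_m)$ are the values of $f$ at the black vertices and $f^*(w_1)\geq\dots\geq f^*(w_n)$ are its values at the white vertices.
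\end{defn}

We need two facts about sequences.

\begin{lem}\label{Lem:prod}
For nonnegative numbers $a_1,\dots,a_s$ and $a'_1,\dots,a'_s$, we have
\[
\prod_ia_i+\prod_ia'_i\leq\prod_i\max(a_i,a'_i)+\prod_i\min(a_i,a'_i).
\]
If $s=2$ and $(a_1-a'_1)(a_2-a'_2)<0$, then the inequality is strict.
\end{lem}

\begin{proof}
Let $J=\{i:a_i\geq a'_i\}$. The right side minus the left side equals
\[
\Big(\prod_{i\in J}a_i-\prod_{i\in J}a'_i\Big)\Big(\prod_{i\notin J}a'_i-\prod_{i\notin J}a_i\Big),
\]
which gives both statements.
\end{proof}

For non-increasing sequences $D$ and $D'$ of the same length and sum, we say that $D'$ \emph{majorizes} $D$, and write $D\preccurlyeq D'$, if $d_1+\dots+d_l\leq d'_1+\dots+d'_l$ for all $l$. The next lemma is classical.

\begin{lem}[{Muirhead, see \cite[Section 5.D]{MOA}}]\label{Lem:Muir}
If $D\preccurlyeq D'$ are sequences of positive integers, then $D'$ can be obtained from $D$ by finitely many steps, each of which replaces two entries $s\geq t\geq2$ by $s+1$ and $t-1$ and sorts the result.
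\end{lem}

\section{Trees with given degree sequences}
\label{Sec:main}

\subsection{Polarization of a tree}

Let $z$ be a vertex of a two-colored tree $T$. Let $P$ and $Q$ be two components of $T-z$, rooted at the neighbors $p$ and $q$ of $z$. Children of vertices in $P$ and $Q$ are understood with respect to these roots.

\begin{defn}
A \emph{pairing} is an isomorphism $\sigma:P_0\to Q_0$ with $\sigma(p)=q$, where $P_0\subseteq P$ and $Q_0\subseteq Q$ are connected subgraphs containing $p$ and $q$. The vertices of $P_0\cup Q_0$ are called \emph{paired}. The pairing is \emph{maximal} if there is no $v\in P_0$ such that both $v$ and $\sigma(v)$ have an unpaired child.

The \emph{polarized tree} $T^\sigma$ is obtained by replacing the edge $\sigma(v)c$ by $vc$, for every $v\in P_0$ and every unpaired child $c$ of $\sigma(v)$. For a weight $f$, we put
\[
f^\sigma(v)=\max\big(f(v),f(\sigma(v))\big),\qquad f^\sigma(\sigma(v))=\min\big(f(v),f(\sigma(v))\big)
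\]
for $v\in P_0$, and $f^\sigma=f$ at all other vertices.
\end{defn}

Every pairing can be extended to a maximal one by adding pairs of children. Since $v$ and $\sigma(v)$ have the same distance from $z$, they have the same color. So $T^\sigma$ is a two-colored tree, and $f^\sigma$ is obtained by permuting the values of $f$ within each color class. If $v$ and $\sigma(v)$ have $k$ paired children each, and $a$ and $a'$ unpaired children respectively, then their degrees change as follows:
\begin{equation}\label{Eq:deg}
(1+k+a,\ 1+k+a')\longmapsto(1+k+a+a',\ 1+k).
\end{equation}
No other degrees change. For a maximal pairing we always have $a=0$ or $a'=0$, so both degree sequences are preserved.

It is convenient to place $T$ and $T^\sigma$ inside one symmetric tree $\widehat T$. For every unpaired child of a paired vertex, attach a copy of the branch rooted at this child to the partner of that vertex. The components $P$ and $Q$ grow into components $\widehat P$ and $\widehat Q$ of $\widehat T-z$, and $\sigma$ extends to an isomorphism between them. We identify $T^\sigma$ with the subtree of $\widehat T$ obtained by deleting $\widehat Q\setminus Q_0$, and we extend all weights by zero. For $v\in\widehat P\setminus P_0$, exactly one of $v$ and $\sigma(v)$ lies in $T$. Therefore the two formulas that define $f^\sigma$ hold for all $v\in\widehat P$.

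The following lemma adapts the two-point argument of \cite{BS,Mo} to this situation.

\begin{lem}\label{Lem:polar}
For every pairing $\sigma$, all admissible $\kappa_{ij}$ and all weights $f_i$, we have
\[
Z(T;f_1,\dots,f_r)\leq Z(T^\sigma;f_1^\sigma,\dots,f_r^\sigma).
\]
The inequality is strict if $r=2$, $\kappa_{12}(t)=2^{-t}$, and there are $v,v'\in\widehat P$ with
\[
\big(f_1(v)-f_1(\sigma(v))\big)\big(f_2(v')-f_2(\sigma(v'))\big)<0.
\]
\end{lem}

\begin{proof}
Both sides can be regarded as sums over $V(\widehat T)^r$. For $v\in\widehat P$, write $v^+=v$ and $v^-=\sigma(v)$. We divide the tuples $(x_1,\dots,x_r)$ into groups. A group is specified by a set $I\subseteq\{1,\dots,r\}$, vertices $v_i\in\widehat P$ for $i\in I$, and vertices $x_i\notin\widehat P\cup\widehat Q$ for $i\notin I$. It consists of the tuples with $x_i=v_i^{s_i}$ for $i\in I$, where the signs $s_i$ are arbitrary. We prove the inequality for each group.

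The factors of \eqref{Eq:Z} that involve an index outside $I$ do not depend on the signs, and they are the same on both sides. For $i,j\in I$, the distance between $x_i$ and $x_j$ is $\dist(v_i,v_j)$ if $s_i=s_j$. Otherwise it is $\dist(v_i,z)+\dist(z,v_j)$, which is larger by a positive even number. Since $\kappa_{ij}$ is admissible, we can write
\[
\kappa_{ij}\big(\dist(x_i,x_j)\big)=\alpha_{ij}+\beta_{ij}\mathbf 1[s_i=s_j],
\]
where $\alpha_{ij},\beta_{ij}\geq0$ do not depend on the signs.

Expand the product of these expressions. Each term corresponds to a graph on $I$, formed by the pairs for which $\beta_{ij}$ was chosen, and it forces the signs to be constant on each component $C$ of this graph. Summing over the signs, we obtain a nonnegative constant times
\[
\prod_C\Big(\prod_{i\in C}f_i(v_i^+)+\prod_{i\in C}f_i(v_i^-)\Big).
\]
By Lemma~\ref{Lem:prod}, none of these factors decreases when every $f_i$ is replaced by $f_i^\sigma$.

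For the last statement, take the group with $I=\{1,2\}$, $v_1=v$ and $v_2=v'$. Here $\beta_{12}>0$, and the corresponding term increases strictly by Lemma~\ref{Lem:prod}.
\end{proof}

\subsection{Stable trees}

We now determine the trees at which polarization comes to an end. This step plays the role that the semi-regular property plays in \cite{SWW,AW}. To avoid ties, we carry along an additional weight $f_0$ whose values on $T$ are positive and pairwise distinct.

\begin{defn}
We call $(T;f_0,f_1,\dots,f_r)$ \emph{stable} if
\begin{equation}\label{Eq:stable}
\big(f_0(v)-f_0(\sigma(v))\big)\big(f_i(v')-f_i(\sigma(v'))\big)\geq0
\end{equation}
for every maximal pairing $\sigma$ in $T$, all $v,v'\in\widehat P$ and all $0\leq i\leq r$.
\end{defn}

\begin{lem}\label{Lem:stable}
Let $T\in\mathbb{T}_{D,B}$, and suppose that $(T;f_0,\dots,f_r)$ is stable. Name the black vertices $u_1,\dots,u_m$ and the white vertices $w_1,\dots,w_n$ in decreasing order of $f_0$. Then $T=G(D,B)$ and $f_i=f_i^*$ for all $i$.
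\end{lem}

\begin{proof}
For vertices of the same color, write $x>y$ if $f_0(x)>f_0(y)$. Suppose that $x>y$. The path between $x$ and $y$ has even length. Let $z$ be its middle vertex, and let $P$ and $Q$ be the components of $T-z$ containing $x$ and $y$ respectively. Pair the two halves of the path, so that $\sigma(x)=y$, and extend $\sigma$ to a maximal pairing.

By \eqref{Eq:stable} with $v=x$, we have $f_i(v')\geq f_i(\sigma(v'))$ for all $v'\in\widehat P$ and all $i$. Recall that $f_0$ is positive and injective on $T$ and zero outside $T$. So the case $i=0$ shows that \emph{every vertex of $Q$ is paired with a larger vertex of $P$}. This has three consequences:
\begin{itemize}
\item[(a)] $\deg x\geq\deg y$, and $f_i(x)\geq f_i(y)$ for all $i$.
\item[(b)] $Q$ contains neither $u_1$ nor $w_1$.
\item[(c)] If $x'$ and $y'$ are the neighbors of $x$ and $y$ on the path between them, then $x'\geq y'$.
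\end{itemize}
In (c), either $x'=y'=z$ or $\sigma(x')=y'$. From (a) we get $\deg u_i=d_i$ and $\deg w_j=b_j$, and we see that every weight is non-increasing along $u_1,\dots,u_m$ and along $w_1,\dots,w_n$. It remains to determine the edges.

First, $u_1$ and $w_1$ are adjacent. Otherwise the path between them has length at least $3$. Taking $x=u_1$, and for $y$ the vertex of this path at distance $2$ from $u_1$, we would get $w_1\in Q$, contrary to (b).

Put $\pi(u_1)=w_1$ and $\pi(w_1)=u_1$. For every other vertex $v$, let $\pi(v)$ be its neighbor in the direction of the edge $u_1w_1$. In all cases, the component of $T-v$ that contains $\pi(v)$ also contains $u_1$ or $w_1$. It follows that $\pi(v)$ is the largest neighbor of $v$: a larger neighbor $x$ would contradict (b), applied with $y=\pi(v)$ and $z=v$.

Now let $x>y$ be arbitrary again. By (b), the path from $y$ to the edge $u_1w_1$ passes through $z$, so $\pi(y)=y'$. Together with (c), this gives
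\[
\pi(x)\geq x'\geq y'=\pi(y).
\]
Hence $\pi(w_1)\geq\pi(w_2)\geq\dots\geq\pi(w_n)$. In this list, $u_1$ occurs $d_1$ times and $u_i$ occurs $d_i-1$ times for $i\geq2$, so it is the list \eqref{Eq:list}. The same argument applies to $\pi(u_1),\dots,\pi(u_m)$. Every edge of $T$ is of the form $v\pi(v)$, and thus $T=G(D,B)$.
\end{proof}

\subsection{Main result}

\begin{thm}\label{Th:BLL}
Let $T\in\mathbb{T}_{D,B}$. For all admissible functions $\kappa_{ij}$ and all weights $f_1,\dots,f_r$ on $T$, we have
\[
Z(T;f_1,\dots,f_r)\leq Z(G(D,B);f_1^*,\dots,f_r^*).
\]
\end{thm}

\begin{proof}
Choose a positive injective weight $f_0$. Consider all tuples $(T';f'_0,\dots,f'_r)$ that can be reached from $(T;f_0,\dots,f_r)$ by a sequence, possibly empty, of polarizations with maximal pairings. Each step keeps the vertex set and the two degree sequences, and it permutes the values of each weight within the color classes. So there are only finitely many such tuples. Choose one that maximizes
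\[
\sum_{i=0}^r\ \sum_{x,y\in V(T')}f'_0(x)f'_i(y)\,2^{-\dist(x,y)}.
\]
By Lemma~\ref{Lem:polar}, a further polarization cannot decrease any of the $r+1$ inner sums. If \eqref{Eq:stable} failed for some maximal pairing, then one of them would increase strictly. Hence the chosen tuple is stable, and Lemma~\ref{Lem:stable} shows that $T'=G(D,B)$ and $f'_i=f_i^*$. By Lemma~\ref{Lem:polar} again, $Z$ did not decrease at any of the steps leading from $T$ to $T'$.
\end{proof}

\begin{thm}\label{Th:hom}
For every $T\in\mathbb{T}_{D,B}$ and every graph $H$, we have
\[
\hom(H,T)\leq\hom(H,G(D,B)).
\]
If $T$ is not isomorphic to $G(D,B)$, then the inequality is strict for some $H$.
\end{thm}

\begin{proof}
The inequality follows from Theorem~\ref{Th:BLL} and Remark~\ref{Rem:hom}. If equality holds for all $H$, then the two trees are isomorphic by Lov\'asz's theorem \cite{Lov}.
\end{proof}

\begin{rem}\label{Rem:walks}
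Theorem~\ref{Th:hom} has no analogue without colors. Take two adjacent vertices $u$ and $w$, attach $t\geq2$ paths of length $2$ to each, and lengthen two of these $2t$ paths by one edge. If both long paths are attached to $u$, the result is the ordinary greedy tree $G$ for its degree sequence. Let $T$ be the tree with one long path at $u$ and one at $w$. We claim that $T$ has more walks of length $11$ than $G$ when $t$ is large.

Deleting the end of one long path, or the ends of both, gives isomorphic trees in the two cases. So only walks that visit both ends have to be compared. The ends have distance $6$ in $G$ and distance $7$ in $T$, which leaves five and four spare steps respectively. Only $O(t)$ of these walks enter fewer than two short paths. For any other walk, fix a segment that leads from one end to the other. Each short path entered by this segment uses at least two spare steps. The rest of the walk needs at least four steps to meet one short path, and at least six to meet two. Hence the segment makes exactly two detours of length $2$ into short paths.

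In $T$, the detours start both at $u$, both at $w$, or one at each. Counting both directions, we obtain $6t^2+O(t)$ walks. In $G$, both start at $u$, and the remaining step comes before or after the segment. This gives only $4t^2+O(t)$ walks.

On the other hand, $G$ is the unique maximizer of $\hom(C_k,\cdot)$ for large even $k$ by \cite{AW}. So no tree with this degree sequence maximizes all homomorphism counts.
\end{rem}

\subsection{Consequences of the main result}

Taking cycles and paths for $H$, we see that $G(D,B)$ has the most closed walks and the most walks of every length in $\mathbb{T}_{D,B}$. It therefore also has the largest spectral radius and Estrada index. For an ordinary degree sequence, we are left with few candidates.

\begin{cor}
Let a degree sequence of a tree of order $N$ be given. There is a family of $e^{O(\sqrt N)}$ two-colored greedy trees with this degree sequence that contains, for every graph $H$, a maximizer of $\hom(H,T)$ among all trees $T$ with this degree sequence.
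\end{cor}

\begin{proof}
Take $G(D,B)$ for every way of splitting the sequence into $D$ and $B$ with $\mathbb{T}_{D,B}\neq\emptyset$. The nonzero numbers $d_i-1$ form a partition of $n-1<N$. This partition determines $n$ and $m=N-n$, hence $D$, hence $B$. The integers below $N$ have $e^{O(\sqrt N)}$ partitions in total.
\end{proof}

The weights in Theorem~\ref{Th:BLL} yield a local version, in the spirit of the result for closed walks in \cite{CGJZ}. Fix a vertex of $H$, and let $h_T(x)$ be the number of homomorphisms from $H$ to $T$ that map it to $x$. Choosing an indicator function as the weight of this vertex, we obtain the following.

\begin{cor}
For every $T\in\mathbb{T}_{D,B}$ and every set $S$ of black vertices of $T$,
\[
\sum_{x\in S}h_T(x)\leq\sum_{i=1}^{|S|}h_{G(D,B)}(u_i).
\]
The analogous statement holds for white vertices.
\end{cor}

If the functions $\kappa_{ij}$ are monotone, then the colors can be dropped. We write $\Gamma^\circ$ for the graph obtained from $\Gamma$ by adding a loop at every vertex.

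\begin{cor}\label{Cor:plain}
Let $T$ be a tree with degree sequence $D$, and let all $\kappa_{ij}$ be nonnegative and non-increasing. For a weight $f$ on $T$, let $f^\#$ be the weight on $G(D)$ that takes the same values in non-increasing order along $u_1,\dots,u_m$. Then
\[
Z(T;f_1,\dots,f_r)\leq Z(G(D);f_1^\#,\dots,f_r^\#).
\]
In particular, $\hom(H,T^\circ)\leq\hom(H,G(D)^\circ)$ for every graph $H$.
\end{cor}

\begin{proof}
Subdivide every edge of $T$ once. Color the new vertices white and give them weight zero. Now apply Theorem~\ref{Th:BLL} with the admissible functions $t\mapsto\kappa_{ij}(\lfloor t/2\rfloor)$, and use Remark~\ref{Rem:subdiv}. For the last statement, use the indicator function of $\{0,1\}$ in place of that of $\{1\}$ in Remark~\ref{Rem:hom}.
\end{proof}

The case $r=2$ with constant weights gives the extremality of $G(D)$ for the distance-based invariants of \cite{SWW}. Moreover, a ball in an infinite regular tree is a greedy tree. Corollary~\ref{Cor:plain} therefore applies to finitely supported functions on the regular tree, rearranged in breadth-first order. For $r=2$ this is the convolution inequality of Pruss \cite{Pr}.

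A \emph{block graph} is a connected graph on at least two vertices whose blocks are complete. Its \emph{incidence tree} has a black vertex for every vertex and a white vertex for every block, with adjacency given by containment. Thus $B$ records the block sizes, and $D$ records how many blocks contain each vertex. Every two-colored tree without white leaves is the incidence tree of a block graph.

\begin{cor}\label{Cor:block}
Among block graphs $\Gamma$ with given $D$ and $B$, the one with incidence tree $G(D,B)$ maximizes $\hom(H,\Gamma^\circ)$ for every graph $H$. It also maximizes the Estrada index and the spectral radius.
\end{cor}

\begin{proof}
Two vertices are adjacent in $\Gamma^\circ$ if and only if their distance in the incidence tree is at most $2$. Apply Theorem~\ref{Th:BLL} with the indicator function of $\{0,1,2\}$ on the edges of $H$, and let every weight be the indicator function of the black vertices. If $A$ is the adjacency matrix of $\Gamma$, this shows that $\tr(A+I)^k$ is maximized for every $k$. Finally, $\EE(\Gamma)=e^{-1}\sum_k\tr(A+I)^k/k!$, and the spectral radius is $\lim_{k\to\infty}(\tr(A+I)^{2k})^{1/(2k)}-1$.
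\end{proof}

\section{Trees with different degree sequences}
\label{Sec:diff}

Lemma~\ref{Lem:polar} does not require the pairing to be maximal. We use this freedom to change the degrees.

\begin{lem}\label{Lem:transfer}
Let $x$ and $y$ be distinct vertices of the same color in $T$, with $\deg x=s\geq t=\deg y\geq2$. There is a pairing $\sigma$ such that the degree sequences of $T^\sigma$ are those of $T$, with $s$ and $t$ replaced by $s+1$ and $t-1$.
\end{lem}

\begin{proof}
As in the proof of Lemma~\ref{Lem:stable}, take a maximal pairing that maps $x$ to $y$. Since $s\geq t$, all $t-1\geq1$ children of $y$ are paired. Choose one of them, and remove it and its descendants, together with their partners, from the pairing. Call the result $\sigma$. Now $y$ has exactly one unpaired child, so by \eqref{Eq:deg} the degrees of $x$ and $y$ become $s+1$ and $t-1$. In every other remaining pair, one of the two vertices still has no unpaired child, so their degrees are kept or exchanged.
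\end{proof}

\begin{thm}\label{Th:major}
Let $T\in\mathbb{T}_{D,B}$, and suppose that $D\preccurlyeq D'$ and $B\preccurlyeq B'$. Then
\[
\hom(H,T)\leq\hom(H,G(D',B'))
\]
for every graph $H$. More generally, the analogous inequality holds for every sum \eqref{Eq:Z} in which each weight depends only on the color of a vertex.
\end{thm}

\begin{proof}
By Lemmas~\ref{Lem:Muir} and~\ref{Lem:transfer}, a sequence of polarizations turns $T$ into an element of $\mathbb{T}_{D',B'}$. Weights that depend only on the color are unchanged by polarization, and the sum does not decrease by Lemma~\ref{Lem:polar}. Now apply Theorem~\ref{Th:BLL}.
\end{proof}

Consequently, Corollary~\ref{Cor:block} and the last statement of Corollary~\ref{Cor:plain} extend to majorized degree sequences. Among sequences of positive integers with given length and sum whose entries are at most $\Delta$, the one of the form $(\Delta,\dots,\Delta,s,1,\dots,1)$ majorizes all others. This yields a two-colored counterpart, valid for all $H$, of the conjecture of Ili\'c and Stevanovi\'c on Volkmann trees that was settled in \cite{AW}.

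\begin{cor}
Consider the trees with $m$ black vertices of degree at most $\Delta_1$ and $n$ white vertices of degree at most $\Delta_2$, and assume that there is at least one. Among them, $\hom(H,T)$ is maximized for every graph $H$ by $G(D,B)$, where
\[
D=(\Delta_1,\dots,\Delta_1,s_1,1,\dots,1)\quad\text{and}\quad B=(\Delta_2,\dots,\Delta_2,s_2,1,\dots,1)
\]
have lengths $m$ and $n$ and sum $m+n-1$.
\end{cor}

\section{Planar bipartite graphs}
\label{Sec:planar}

Without degree bounds, the extremal tree in the last corollary is a double star. This case extends to graphs with many cycles.

\begin{defn}
Let $k$ be a positive integer. A bipartite graph with color classes $X$ and $Y$ is \emph{$k$-sparse} if, for all $S\subseteq X$ and $S'\subseteq Y$ with at least $k$ elements each, the number of edges between $S$ and $S'$ satisfies
\[
e(S,S')\leq k(|S|+|S'|-k).
\]
For $m,n\geq k$, let $F_k(m,n)$ be the bipartite graph with classes of sizes $m$ and $n$ in which $k$ \emph{central} vertices of each class are joined to the entire other class, and which has no further edges.
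\end{defn}

\begin{lem}\label{Lem:list}
Let $G$ be $k$-sparse, and let $H$ be properly colored with the same two colors. For every vertex $v$ of $H$, let $L_v$ be a set of vertices of $G$ that have the color of $v$, and put $z_v=\max(|L_v|-k,0)$. The number of homomorphisms from $H$ to $G$ that map every $v$ into $L_v$ is at most
\begin{equation}\label{Eq:indep}
\sum_{I}k^{|V(H)|-|I|}\prod_{u\in I}z_u,
\end{equation}
where $I$ runs over the independent sets of $H$, including the empty set.
\end{lem}

\begin{proof}
We use induction on $|V(H)|$. If $H$ has no vertices, both quantities equal $1$. Otherwise, fix a vertex $v$ with neighborhood $N(v)$. For $x\in L_v$ and $u\in N(v)$, set
\[
z_u(x)=\max(|N_G(x)\cap L_u|-k,0).
\]
Clearly $z_u(x)\leq z_u$. We claim that
\begin{equation}\label{Eq:budget}
\sum_{x\in L_v}z_u(x)\leq kz_u.
\end{equation}
Let $S=\{x\in L_v:z_u(x)>0\}$. The claim is clear if $|S|\leq k$. Otherwise both $S$ and $L_u$ have more than $k$ elements, and the sum equals $e(S,L_u)-k|S|\leq k(|L_u|-k)$.

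Once $v$ is mapped to $x$, each $u\in N(v)$ has to be mapped into $N_G(x)\cap L_u$. By the induction hypothesis for $H-v$, the number of homomorphisms is at most
\[
\sum_{I}k^{|V(H)|-1-|I|}\prod_{u\in I\setminus N(v)}z_u\ \sum_{x\in L_v}\ \prod_{u\in I\cap N(v)}z_u(x),
\]
where $I$ runs over the independent sets of $H-v$.

\medskip
\noindent\textbf{Case 1:} $I\cap N(v)\neq\emptyset$. Apply \eqref{Eq:budget} to one element of the intersection and $z_u(x)\leq z_u$ to the others. The sum over $x$ is at most $k\prod_{u\in I\cap N(v)}z_u$, so $I$ contributes at most its own term in \eqref{Eq:indep}.

\medskip
\noindent\textbf{Case 2:} $I\cap N(v)=\emptyset$. The sum over $x$ equals $|L_v|\leq k+z_v$, so $I$ contributes at most the sum of the terms of $I$ and $I\cup\{v\}$ in \eqref{Eq:indep}.

\medskip
Every independent set of $H$ has been used exactly once, which completes the induction.
\end{proof}

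\begin{thm}\label{Th:sparse}
Let $G$ be a $k$-sparse bipartite graph with color classes of sizes $m,n\geq k$. For every graph $H$,
\[
\hom(H,G)\leq\hom(H,F_k(m,n)).
\]
\end{thm}

\begin{proof}
Every homomorphism to a bipartite graph induces a proper two-coloring of $H$. So it suffices to compare the color-preserving homomorphisms for each such coloring. Apply Lemma~\ref{Lem:list} with each $L_v$ equal to a full color class. A color-preserving map to $F_k(m,n)$ is a homomorphism if and only if the vertices with non-central images form an independent set. Hence the number of these homomorphisms is exactly \eqref{Eq:indep}.
\end{proof}

\begin{cor}
Among planar bipartite graphs with color classes of sizes $m,n\geq2$, the graph $F_2(m,n)$ maximizes $\hom(H,G)$ for every graph $H$. Among $k$-degenerate bipartite graphs with color classes of sizes $m,n\geq k$, the same is true of $F_k(m,n)$.
\end{cor}

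\begin{proof}
Planar bipartite graphs are $2$-sparse by Euler's formula. The graph $F_2(m,n)$ is planar: its central vertices form a $4$-cycle, and the other vertices of one color can be drawn inside this cycle and those of the other color outside.

Recall that a graph is $k$-degenerate if each of its nonempty subgraphs has a vertex of degree at most $k$. The graph $F_k(m,n)$ has this property. Every bipartite graph with this property is $k$-sparse, by induction on $|S|+|S'|$. Indeed, the bound on $e(S,S')$ is trivial if one of the two sets has exactly $k$ elements, and otherwise we remove a vertex with at most $k$ neighbors in $S\cup S'$. Both statements now follow from Theorem~\ref{Th:sparse}.
\end{proof}

\end{document}
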